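\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,xspace}

\spnewtheorem{redrule}{Reduction Rule}{\bfseries}{\itshape}

\newcommand{\no}{\textsc{no}\xspace}
\newcommand{\yes}{\textsc{yes}\xspace}
\newcommand{\opt}{\ensuremath{\mathsf{opt}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\VCon}{\textsc{vector connectivity}\xspace}
\newcommand{\VdConk}{\textsc{vector $d$-connectivity($k$)}\xspace}

\title{A Short Proof of the Linear Kernelization for Vector $d$-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of \VdConk consists of a graph, a demand of at most $d$ at each
vertex, and a budget $k$. One has to choose at most $k$ vertices so that every
other vertex has as many disjoint paths to the chosen ones as it demands.
Kratsch and Sorge (arXiv '14) showed that for fixed $d$ the problem has a
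kernelization with $\Oh(k)$ vertices.

We give a short proof of this theorem that relies on nothing but Menger's
theorem. It has two reduction rules: one shrinks the minimal sets that every
solution must meet, and the other discards the graph away from these sets. As in
the original result, a single algorithm handles all values of $d$. Our kernel
also has only $\Oh(k)$ edges, where the earlier bound was $\Oh(k^2)$. A separate
argument makes the dependence on $d$ explicit.
\end{abstract}

\section{Introduction}

The \VCon problem asks for a few sources in a network such that each vertex is
supplied along a prescribed number of independent routes. We study the case in
which these numbers are bounded by a constant $d\geq 1$, with the number of
sources as the parameter.

\begin{quote}
\VdConk\\
\textbf{Instance:} An undirected graph $G=(V,E)$, demands
$\phi\colon V\to\{0,\ldots,d\}$, and a budget $k\in\mathbb{N}$.\\
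\textbf{Parameter:} $k$.\\
\textbf{Question:} Can one choose $S\subseteq V$ with $|S|\leq k$ so that each
$v\notin S$ is joined to $S$ by $\phi(v)$ paths that pairwise share only $v$?
\end{quote}
A set $S$ that admits all these paths is a \emph{solution}, whatever its size,
and $\opt$ is the least size of a solution. A \emph{kernelization} is a
polynomial-time algorithm that either decides the instance or outputs an
equivalent one whose size is bounded in terms of $k$.

\emph{\textbf{Related work.}}
The name \VCon is due to Boros et al.~\cite{BHHM}. Ishii et al.~\cite{IFN} had
treated the problem as a source location problem, solving it in linear time for
$d\leq 3$ and proving $\mathsf{NP}$-hardness for $d\geq 4$. Cicalese et
al.~\cite{CMR} proved $\mathsf{APX}$-hardness and characterized solutions as
hitting sets. Kratsch and Sorge~\cite{KS} gave a kernelization with $f(d)k$
vertices. They also showed that $f$ cannot be a polynomial for a kernelization
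that runs in polynomial time when $d$ is part of the input, unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

\emph{\textbf{Our results.}}
We reprove the kernelization theorem of Kratsch and Sorge, with a linear bound on
the number of edges as well as vertices (Theorem~\ref{thm:kernel}). The whole
proof is in Sec.~\ref{sec:prelim} and~\ref{sec:kernel}.

A \emph{core} is a minimal vertex set that has fewer neighbors than one of its
vertices demands. The solutions are the sets that meet all cores. By minimality
of cores, an optimal solution has at most $d$ vertices in each of them. The effect
of a core on the rest of the graph is therefore given by a finite table, and we
replace the core by a smallest graph with the same table. Once all cores are
small, their vertices have bounded degree and are close to a vertex of any
solution, so there are only $\Oh(k)$ of them. Everything beyond their neighbors can
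be replaced by $d$ vertices.

The algorithm does not need to know the constant $f(d)$. In
Sec.~\ref{sec:explicit}, which is not used for Theorem~\ref{thm:kernel}, we show
that one further rule gives an explicit value for it.

\emph{\textbf{The two earlier arguments.}}
The proof in~\cite[Sec.~3 and~6]{KS} first reduces the number of vertices with
positive demand. It then uses closest separators and submodularity to cover the
cores by a second set family, and counts that family by a branching process. Its
members are replaced according to signatures built from three kinds of path
packings, and a torso operation completes the kernel.

The introduction of~\cite{KS} also sketches a non-constructive alternative, for
which the authors thank their reviewers. There the cores are shrunk by the
generalized protrusion replacement of Fomin et al.~\cite{FLST}, an extension
of~\cite{Meta}, and are then counted by the two-families theorem of Bollob\'as.
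This requires finite integer index and monotonicity, which the sketch does not
verify, and a hard-wired list of representatives for each $d$. We know of no other
proof.

We take the plan of working directly with cores from the sketch, and the idea of
searching for a smallest graph with a given signature from the full proof. The
main simplification is that our signature describes vertex sets rather than paths.
A path may cross a boundary many times, whereas a vertex set just splits into two
parts. Correctness of the replacement then comes down to one identity for
neighborhoods, Equation~\eqref{eq:split}. Together with the degree argument above,
this proves Theorem~\ref{thm:kernel} without demand reduction, submodularity, path
packings, general replacement theorems, or the two-families theorem.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and $n$ is the number of vertices. For
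a vertex set $Y$, let $N_G(Y)$ be the set of vertices outside $Y$ that have a
neighbor in $Y$, and let $N_G[Y]=Y\cup N_G(Y)$. We omit the subscript when the
graph is clear. Let $\phi(Y)$ be the largest demand in $Y$, with
$\phi(\emptyset)=0$.

As in the literature on source location~\cite{IFN}, a set $Y$ is \emph{deficient}
if $|N(Y)|<\phi(Y)$. A \emph{core} is an inclusionwise minimal deficient set. The
following characterization is known~\cite[Proposition~1]{CMR}.

\begin{proposition}\label{prop:hitting}
A set $S$ is a solution if and only if it meets every deficient set, or
equivalently every core.
\end{proposition}

\begin{proof}
If $v\in Y$ and $Y\cap S=\emptyset$, then every path from $v$ to $S$ meets $N(Y)$.
So a solution meets every deficient set. Conversely, suppose that $v\notin S$ lacks
the required paths. By Menger's theorem, some $C\subseteq V\setminus\{v\}$ with
$|C|<\phi(v)$ meets all paths from $v$ to $S$. The component of $v$ in $G-C$ is
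deficient and avoids $S$.\qed
\end{proof}

Every core $X$ is connected, because a component of $G[X]$ that contains a vertex
of largest demand is again deficient. Thus $X$ is a component of $G-C$ for some set
$C$ with $|C|<d$, and we can list all cores in time $n^{\Oh(d)}$.

\begin{lemma}\label{lem:local}
Let $X$ be a core and let $x\in X$. Every core that meets $N[X]$ also meets
$N(X)\cup\{x\}$, a set of at most $d$ vertices.
\end{lemma}

\begin{proof}
A core that meets $X$ but not $N(X)$ lies inside $X$, as it is connected. By
minimality it equals $X$, so it contains $x$.\qed
\end{proof}

\section{Linear kernelization for constant demand}\label{sec:kernel}

This section presents the two reduction rules and derives the kernel from them.
We call a rule \emph{safe} if it does not change $\opt$.

\paragraph{Reducing the size of cores.}
A \emph{piece} is a graph $H$ with an ordered set $Z\subseteq V(H)$, its
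\emph{boundary}, and with demands $\phi_H\colon V(H)\to\{0,\ldots,d\}$ that vanish
on $Z$. We identify boundaries of equal size according to their orders.

For $X\subseteq V(G)$, the \emph{piece of $X$} is the graph $G[N[X]]$, with boundary
$Z=N(X)$ in any order and with the given demands on $X$. To \emph{replace} it by
another piece $H'$ with boundary $Z$, take the union of $G-X$ and $H'$, sharing
only $Z$. The vertices of $G-X$ keep their demands.

\begin{definition}[Signature]
Let $H$ be a piece with boundary $Z$. A \emph{type} is a tuple $(A,B,c,r)$ with
$A,B\subseteq Z$ and $c,r\in\{0,\ldots,d\}$. A set $Y\subseteq V(H)$ \emph{has}
this type if
\[
Y\cap Z=A,\qquad N_H(Y)\cap Z\subseteq B,\qquad |N_H(Y)\setminus Z|\leq c,
\qquad \phi_H(Y)\geq r.
\]
A set $S\subseteq V(H)\setminus Z$ \emph{hits} a set $\Gamma$ of types if it meets
every set that has a type in $\Gamma$. The \emph{cost} of $\Gamma$ is the least
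size of such a set $S$, or $\infty$ if there is none of size at most $d$. The
\emph{signature} of $H$ is the table of the costs of all $\Gamma$. Pieces with the
same boundary and the same signature are \emph{equivalent}.
\end{definition}

There are $4^{|Z|}(d+1)^2$ types, so pieces with $|Z|\leq b$ fall into at most
\[
s(b):=(b+1)(d+2)^{2^{4^b(d+1)^2}}
\]
equivalence classes. In particular, there is a number $h(d)$ such that every piece
with $|Z|<d$ is equivalent to one with at most $h(d)$ vertices.

\begin{redrule}\label{rule:replace}
If the piece of a core is equivalent to a piece with fewer vertices, replace it by
that piece.
\end{redrule}

\begin{lemma}\label{lem:safe}
Rule~\ref{rule:replace} is safe.
\end{lemma}

\begin{proof}
Let $X$ be the core, $H$ its piece, $Z=N(X)$, and $F=G-X$. A set $Y\subseteq V(G)$
corresponds to a pair of sets $Y_F=Y\cap V(F)$ and $Y_H=Y\cap V(H)$ that agree on
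$Z$. Since every edge lies in $F$ or in $H$,
\begin{equation}\label{eq:split}
N_G(Y)=N_F(Y_F)\cup N_H(Y_H),\qquad \phi(Y)=\max\{\phi(Y_F),\phi_H(Y_H)\}.
\end{equation}
Fix $S_0\subseteq V(F)$. Let $\Gamma$ consist of the types $(A,B,c,r)$ that have a
\emph{witness}, meaning a set $Y_F\subseteq V(F)\setminus S_0$ with
\[
Y_F\cap Z=A\qquad\text{and}\qquad |N_F(Y_F)\cup B|+c<\max\{\phi(Y_F),r\}.
\]
We claim that, for $S\subseteq X$, the set $S_0\cup S$ is a solution if and only if
$S$ hits $\Gamma$.

Suppose that a deficient set $Y$ avoids $S_0\cup S$. Then $Y_H$ avoids $S$ and has
the type
\[
\bigl(Y_H\cap Z,\ N_H(Y_H)\cap Z,\ |N_H(Y_H)\setminus Z|,\ \phi_H(Y_H)\bigr),
\]
for which $Y_F$ is a witness by~\eqref{eq:split}. Conversely, suppose that
$Y_H\subseteq V(H)$ avoids $S$ and has a type with a witness $Y_F$. Then
$Y_F\cup Y_H$ avoids $S_0\cup S$ and is deficient by~\eqref{eq:split}. The claim
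now follows from Proposition~\ref{prop:hitting}.

Let $G'$ be the new graph and let $X'=V(G')\setminus V(F)$. The claim holds equally
in $G'$, with the same $\Gamma$, because $\Gamma$ depends only on $F$, $Z$, and
$S_0$. The two pieces give $\Gamma$ the same cost. Hence, for $j\leq d$, we can
complete $S_0$ to a solution of $G$ by at most $j$ vertices of $X$ if and only if
we can complete it to a solution of $G'$ by at most $j$ vertices of $X'$.

It remains to consider a solution of either graph that has more than $d$ vertices
outside $F$. Let $S_0$ be its part in $F$. The cores of $G$ that are disjoint from
$N_G[X]$ are deficient in both graphs, so $S_0$ meets them. By
Lemma~\ref{lem:local}, for any $x\in X$ the set $S_0\cup Z\cup\{x\}$ is a solution
of $G$. It is smaller than the given solution and has just one vertex outside $F$,
so $G'$ too has a solution of at most this size. Thus the optimal solutions of both
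graphs have at most $d$ vertices outside $F$, and the optima agree.\qed
\end{proof}

\begin{lemma}\label{lem:time}
Rule~\ref{rule:replace} can be applied exhaustively in time $g(d)n^{\Oh(d)}$, for
some function $g$. Afterwards, $|N[X]|\leq h(d)$ for every core $X$.
\end{lemma}

\begin{proof}
Let $H$ be a piece with $|Z|<d$. A set $Y$ that has a type is a union of components
of $H-C$, where $C=N_H(Y)$ and $|C|<2d$. It retains this type if we keep only the
components that meet $Z$ and one component of largest demand. So to test whether
$S$ hits $\Gamma$, it suffices to inspect the unions of at most $d$ components of
$H-C$, for all $C$ with $|C|<2d$. There are $n^{\Oh(d)}$ such unions and
$n^{\Oh(d)}$ sets $S$ of size at most $d$, and trying them all gives the signature.

For each core, compute the signature of its piece. Then go through all pieces with
the same boundary, by increasing number of vertices, until one has this signature.
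The search ends at a piece with at most $h(d)$ vertices, so its duration is bounded
in terms of $d$ alone. If the piece found is smaller, make the replacement and
start again with the cores of the new graph. Each replacement removes a vertex, so
there are at most $n$ of them.\qed
\end{proof}

\paragraph{Reducing the graph outside the cores.}
No minimal solution uses a vertex that lies in no core. We can therefore hope to
make this part of the graph as well connected as we like, and the next rule does so
with few vertices and edges.

\begin{redrule}\label{rule:outside}
Let $U$ be the union of all cores. Keep only the vertices in $N_G[U]$ and the edges
with an endpoint in $U$. Add a set $Q$ of $d$ new vertices, each adjacent to all of
$N_G(U)$. Give demand zero to all vertices outside $U$.
\end{redrule}

\begin{lemma}\label{lem:outside}
Rule~\ref{rule:outside} preserves the family of cores, and hence it is safe.
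\end{lemma}

\begin{proof}
Let $G^*$ be the new graph. A subset of $U$ has the same neighbors and demands in
$G$ and in $G^*$. So it suffices to show that every deficient set
$Y\not\subseteq U$ of $G^*$ contains a core of $G$.

Such a set $Y$ meets $Q$, since otherwise it would meet $N_G(U)$ and have all $d$
vertices of $Q$ as neighbors. Put
\[
Y'=(Y\setminus Q)\cup(V(G)\setminus N_G[U]),
\]
and let $p\in N_G(Y')$. Then $p\in N_G[U]\setminus Y$. If $p\in N_G(U)$, then $p$ is
adjacent in $G^*$ to a vertex of $Y\cap Q$. If $p\in U$, then its neighbors in $Y'$
lie in $N_G[U]$, hence in $Y$, and the edges to them are kept. Thus
$N_G(Y')\subseteq N_{G^*}(Y)$. As $Y'\cap U=Y\cap U$, it follows that $Y'$ is
deficient in $G$. So $Y'$ contains a core of $G$, which lies in
$Y'\cap U\subseteq Y$.\qed
\end{proof}

\paragraph{Assembling the kernel.}
What is left is to count the vertices in cores.

\begin{theorem}\label{thm:kernel}
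There is a function $f$ such that, for every $d$, \VdConk has a kernelization with
at most $f(d)k$ vertices and at most $f(d)k$ edges. It leaves $k$ unchanged and is
given by one deterministic algorithm for all $d$.
\end{theorem}

\begin{proof}
On input $(G,\phi,k)$, do the following.
\begin{enumerate}
\item Apply Rule~\ref{rule:replace} exhaustively. If there is no core, answer \yes.
\item Let $U$ be the union of the cores, and let $h$ be the maximum of $|N[X]|$
over all cores $X$. If $|U|>h^hk$, answer \no.
\item Apply Rule~\ref{rule:outside} once and output the result with budget $k$.
\end{enumerate}

\emph{Correctness.} Both rules are safe, so only the answer \no needs an argument.
Every vertex of $U$ has degree less than $h$, because it lies in some set $N[X]$
together with all its neighbors. Let $S$ be a solution. Each core is connected, has
at most $h$ vertices, and meets $S$. So every vertex of $U$ is at distance less than
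$h$ from $S\cap U$ in $G[U]$. At most $h^h$ vertices of $G[U]$ are that close to any
one vertex, which gives $|U|\leq h^h|S|$.

\emph{Size.} In Step~3 we have $k\geq 1$ and $|U|\leq h^hk$. By the degree bound,
the output has at most $h|U|+d$ vertices and at most $(d+1)h|U|$ edges. Both numbers
are at most $(d+1)h^{h+1}k$, and $h\leq h(d)$ by Lemma~\ref{lem:time}.

\emph{Runtime.} Step~1 is covered by Lemma~\ref{lem:time}, and the other steps only
need the list of cores. For fixed $d$ the total time is polynomial.\qed
\end{proof}

\section{An explicit bound on the constant}\label{sec:explicit}

Kratsch and Sorge state that their function $f$ is computable. Our number $h(d)$ is
a maximum over the signatures that actually occur, and this description alone does
not let us compute it. In this section we obtain a formula by adding one rule.

\begin{redrule}\label{rule:demand}
If all cores stay deficient when the positive demand of some vertex is set to zero,
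then set it to zero.
\end{redrule}

The rule creates no deficient set, so it preserves the cores and is safe. It is a
variant of the demand reduction in~\cite[Sec.~3]{KS}. The next lemma and its
counting argument are also from~\cite{KS}, adapted here to cores.

\begin{lemma}\label{lem:demands}
If Rule~\ref{rule:demand} does not apply, then every core has at most $d^3$
vertices of positive demand.
\end{lemma}

\begin{proof}
Each vertex $v$ of positive demand lies in a core $R_v$ in which only $v$ has demand
above $|N(R_v)|$. Let $u\neq v$ both have demand $r\geq 1$, and let
$R_u\cap R_v\neq\emptyset$. We claim that $u\in N(R_v)$ or $v\in N(R_u)$.

Otherwise, $I=R_u\setminus N[R_v]$ and $J=R_v\setminus N[R_u]$ contain $u$ and $v$,
respectively. They are proper subsets of cores, so each has at least $r$ neighbors.
All these neighbors lie in $N(R_u)\cup N(R_v)$. Moreover,
$N(I)\subseteq N[R_u]\setminus R_v$ and $N(J)\subseteq N[R_v]\setminus R_u$, so
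common neighbors lie in $N(R_u)\cap N(R_v)$. This gives the contradiction
\[
2r\leq|N(I)|+|N(J)|\leq|N(R_u)|+|N(R_v)|<2r.
\]

If a vertex lies in $R_v$ for $\ell\geq 1$ vertices $v$ of demand $r$, the claim
yields $\binom{\ell}{2}\leq\ell(r-1)$, that is, $\ell\leq 2r-1$. Summing over $r$,
each vertex lies in $R_v$ for at most $d^2$ vertices $v$. By Lemma~\ref{lem:local},
for any core $X$ there are at most $d$ vertices that together meet all $R_v$ with
$v\in X$.\qed
\end{proof}

We bound the pieces by cutting out the part between two nested equivalent pieces.
This is a standard device; see~\cite{GPST} for its use with bounded treewidth.

\begin{lemma}\label{lem:explicit}
Let $b=d^3+2d$ and $s=s(b)$. Every piece with $|Z|<d$ and at most $d^3$ vertices of
positive demand is equivalent to a piece with at most
$h_0(d):=b+ds+(d+1)s^22^s$ vertices.
\end{lemma}

\begin{proof}
Among the equivalent pieces with at most $d^3$ vertices of positive demand, let $H$
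have the fewest vertices. Let $T$ consist of $Z$ and the vertices of positive
demand, so that $|T|\leq b-d-1$.

\emph{Chains are short.} Replacing the piece of a set $X\subseteq V(H)\setminus T$
by an equivalent piece preserves the signature of $H$. The argument is that of
Lemma~\ref{lem:safe}. Put $F=H-X$, and fix $\Gamma$ and
$S_0\subseteq V(F)\setminus Z$. Let $\Gamma'$ consist of the types $(A',B',c',r')$
over $N_H(X)$ for which there are $(A,B,c,r)\in\Gamma$ and
$Y_F\subseteq V(F)\setminus S_0$ such that, with $M=N_F(Y_F)\cup B'$,
\begin{gather*}
Y_F\cap N_H(X)=A',\qquad Y_F\cap Z=A,\qquad M\cap Z\subseteq B,\\
|M\setminus Z|+c'\leq c,\qquad \max\{\phi_H(Y_F),r'\}\geq r.
\end{gather*}
By~\eqref{eq:split}, for $S$ outside $F$ the set $S_0\cup S$ hits $\Gamma$ if and
only if $S$ hits $\Gamma'$. This holds before and after the replacement, so the cost
of $\Gamma$ is unchanged.

Now consider a chain $X_1\subsetneq\cdots\subsetneq X_t\subseteq V(H)\setminus T$
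with $|N_H(X_i)|\leq b$ for all $i$. If two of these sets had equivalent pieces, we
could replace the larger piece by the smaller one, contrary to the choice of $H$.
Hence $t\leq s$.

\emph{Covering the vertices by neighborhoods.} For each $\Gamma$ of finite cost, fix
a smallest set $S_\Gamma$ that hits it. There are at most $s$ sets $\Gamma$, so $T$
and the sets $S_\Gamma$ have at most $b+ds$ vertices in total. Let $u$ be any other
vertex. Deleting $u$ lowers no cost, because $Y\setminus\{u\}$ has in $H-u$ every
type that $Y$ has in $H$. By the choice of $H$, it must raise the cost of some
$\Gamma$. So some set $Y$ avoids $S_\Gamma$ and has a type $(A,B,c,r)\in\Gamma$ in
$H-u$. Put
\[
\mathcal{F}=\{W\subseteq V(H)\setminus S_\Gamma\mid
W\cap T=Y\cap T,\ N_H(W)\cap Z\subseteq B\}
\]
and $\mu(W)=|N_H(W)\setminus Z|$. Since $S_\Gamma$ hits $\Gamma$ in $H$, we have
$\mu\geq c+1$ on $\mathcal{F}$. Also, $Y\in\mathcal{F}$ and
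$N_H(Y)\subseteq N_{H-u}(Y)\cup\{u\}$. Therefore $\mu(Y)=c+1$ and
$u\in N_H(Y)\setminus Z$. In particular, $Y$ belongs to the family $\mathcal{L}$ of
minimizers of $\mu$ on $\mathcal{F}$.

\emph{Counting.} The family $\mathcal{F}$ is closed under union and intersection.
So is $\mathcal{L}$, because $\mu(W)=|N_H[W]\setminus Z|-|W\setminus Z|$ is
submodular. Take a maximal chain $W_1\subsetneq\cdots\subsetneq W_t$ in
$\mathcal{L}$. The sets $W_i\setminus T$ are distinct and have at most
$|T|+d+1\leq b$ neighbors each, so $t\leq s$. By maximality, every
$W\in\mathcal{L}$ lies between $W_1$ and $W_t$ and satisfies
$(W\cap W_{i+1})\cup W_i\in\{W_i,W_{i+1}\}$ for all $i<t$. Thus $W$ is the union of
$W_1$ with some of the sets $W_{i+1}\setminus W_i$, and $|\mathcal{L}|\leq 2^s$.

Each family $\mathcal{L}$ therefore accounts for at most $(d+1)2^s$ vertices $u$. It
is determined by $\Gamma$, $Y\cap T$, and $B$, for which there are at most
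$s2^b\leq s^2$ choices.\qed
\end{proof}

\begin{corollary}
Theorem~\ref{thm:kernel} holds with the computable function
$f(d)=(d+1)h_0(d)^{h_0(d)+1}$.
\end{corollary}

\begin{proof}
In Step~1, exhaust Rule~\ref{rule:demand} before each attempt to apply
Rule~\ref{rule:replace}. This takes time $n^{\Oh(d)}$ per attempt. When neither rule
applies, Lemmas~\ref{lem:demands} and~\ref{lem:explicit} give $h\leq h_0(d)$.\qed
\end{proof}

\section{Conclusion}

The linear kernel for \VdConk rests on two properties of cores. A core needs at most
$d$ solution vertices, so it can be replaced by a piece of bounded size. Cores of
bounded size have bounded degree and diameter, so in a \yes-instance they cover only
$\Oh(k)$ vertices. The resulting kernel has $\Oh(k)$ edges and can be written in
$\Oh(k\log k)$ bits.

Our bound on $f(d)$ is a tower of exponentials of fixed height, and the exponent of
the running time grows with $d$, as it does in~\cite{KS}. We leave open whether
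$2^{\operatorname{poly}(d)}k$ vertices suffice.

\begin{thebibliography}{9}

\bibitem{Meta}
H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and
D.~M. Thilikos.
(Meta) Kernelization.
In \emph{Proc.\ FOCS}, pages 629--638, 2009. arXiv:0904.0727.

\bibitem{BHHM}
E.~Boros, P.~Heggernes, P.~van~'t Hof, and M.~Milani\v{c}.
Vector connectivity in graphs.
\emph{Networks}, 63(4), 2014.

\bibitem{CMR}
F.~Cicalese, M.~Milani\v{c}, and R.~Rizzi.
On the complexity of the vector connectivity problem.
\emph{Theoretical Computer Science}, 591, 2015. arXiv:1412.2559.

\bibitem{FLST}
F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos.
Kernels for (connected) dominating set on graphs with excluded topological
subgraphs.
arXiv:1210.0257. Conference version in \emph{Proc.\ STACS}, 2013.

\bibitem{GPST}
V.~Garnero, C.~Paul, I.~Sau, and D.~M. Thilikos.
Explicit linear kernels via dynamic programming.
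\emph{SIAM Journal on Discrete Mathematics}, 29(4), 2015. arXiv:1312.6585.

\bibitem{IFN}
T.~Ishii, H.~Fujita, and H.~Nagamochi.
The source location problem with local 3-vertex-connectivity requirements.
\emph{Discrete Applied Mathematics}, 155(18), 2007.

\bibitem{KS}
S.~Kratsch and M.~Sorge.
On kernelization and approximation for the vector connectivity problem.
arXiv:1410.8819, 2014. Also in \emph{Proc.\ IPEC}, 2015, and \emph{Algorithmica},
2017. Section numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
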